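# A Short Proof of the High-SNR Capacity Expansion for MIMO Links Affected by Phase Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the high-SNR capacity expansion of Durisi, Tarable, Camarda, Devassy, and Montorsi for peak-power-limited multiple-antenna channels with common Wiener phase noise. For the converse, we reveal to the receiver the phase error caused by the additive noise. The conditional output entropy is then known exactly, and one trigonometric inequality controls the remaining entropy for all inputs at once. Beyond the standard rules for differential entropy, the proof uses only Gibbs' inequality and dominated convergence. It also yields the constant term of the expansion for every full-rank channel matrix.

## I. Introduction

Microwave backhaul links reach high data rates by combining several antennas with dense constellations, and their performance is then limited by the phase noise of the oscillators. The capacity of such links is not known in closed form, but much is known about it at high signal-to-noise ratio (SNR).

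Lapidoth [2] found the first two terms of the high-SNR expansion for one antenna and stationary phase noise. Katz and Shamai [3] studied the memoryless case at finite SNR. Lapidoth's result was extended in [4] to $M$ antennas driven by a common oscillator, under an average-power constraint. For a peak-power constraint $\rho$, a unitary channel matrix, and Wiener phase noise with increment $\Delta$, Durisi *et al.* [1, Sec. III-B] proved that

$$
C(\rho)=\Big(M-\frac12\Big)\log\rho-\log\Big(M-\frac12\Big)-\log\Gamma(M)+\frac12\log\pi-\Big(M-\frac12\Big)-h(\Delta)+o(1). \tag{1}
$$

The converse in [1] restricts the input to be isotropic and then bounds its norm away from zero. The second step invokes the *escape-to-infinity* theorems of Lapidoth and Moser [5], [6]. The proof continues with a piecewise-defined output density, tail estimates for the incomplete Gamma function, and the asymptotic entropy of a noncentral chi-square variable. The achievability part truncates the input and separately estimates a residual mutual information.

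Escape to infinity also underlies the converses in [2], [4] and in the later works [7]–[9]. Other approaches give capacity to within a constant gap [10], or give the multiplexing gain [11], but not the constant in (1).

### Contributions

We prove (1) for every $M\ge1$ and every positive phase-noise variance, without any of the ingredients just listed. The new steps are to treat the phase error as an additional channel output and to bound its joint entropy with the received vector through the pointwise inequality (11) below.

The same proof gives the expansion for every full-rank channel matrix. To our knowledge, the constant term in this case was previously only confined to an interval [1, Sec. IV].

Several ideas are borrowed. The input density proportional to $1/\|\mathbf x\|$ is from [1], and polar coordinates are used as in [1], [2]. Conditioning on the phase error appears in [1, Sec. III-A], where it serves to bound the effect of memory and leaves a memoryless channel still to be analyzed. Our test densities play the roles of the output density in duality bounds [5] and of the auxiliary channel in [12]. Lower bounds that treat amplitude and phase separately can be found in [10], [13].

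## II. System Model

### A. The input-output relation

The channel is

$$
\mathbf y_k=e^{j\theta_k}\mathbf H\mathbf x_k+\mathbf w_k,\qquad k=1,\dots,n,
$$

where $\mathbf H$ is a known invertible $M\times M$ matrix and the $\mathbf w_k$ are i.i.d. $\mathcal{CN}(\mathbf 0,\mathbf I_M)$. Angles are taken modulo $2\pi$, and logarithms are natural. The phase $\theta_1$ is uniform, and $\theta_{k+1}=\theta_k+\Delta_k$. The increments are i.i.d., independent of $\theta_1$, and distributed as a variable $\Delta$ with density

$$
f_\Delta(\delta)=\sum_{l\in\mathbb Z}\frac{1}{\sqrt{2\pi\sigma_\Delta^2}}\exp\Big(-\frac{(\delta-2\pi l)^2}{2\sigma_\Delta^2}\Big),\qquad \sigma_\Delta>0 .
$$

The input, the phase noise, and the additive noise are mutually independent. Note that $\log f_\Delta$ is continuous and bounded on the circle, and that

$$
h(\theta^n)=\log(2\pi)+(n-1)h(\Delta)\ge n\,h(\Delta). \tag{2}
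$$

### B. Channel capacity

The capacity is

$$
C(\rho)=\lim_{n\to\infty}\frac1n\sup I(\mathbf x^n;\mathbf y^n),
$$

where the inputs must satisfy $\|\mathbf x_k\|^2\le\rho$ almost surely for all $k$.

From now on, we write $\mathbf x_k$ for $\mathbf H\mathbf x_k$ and $\mathbf w_k$ for $e^{-j\theta_k}\mathbf w_k$. By circular symmetry, the new noise has the same law and is still independent of $(\mathbf x^n,\theta^n)$. The channel becomes

$$
\mathbf y_k=e^{j\theta_k}(\mathbf x_k+\mathbf w_k),\qquad \mathbf x_k\in\sqrt\rho\,\mathcal K,\qquad \mathcal K=\{\mathbf H\mathbf u:\|\mathbf u\|\le1\}. \tag{3}
$$

We set

$$
m=M-\frac12,\qquad V=\int_{\mathcal K}\frac{d\mathbf u}{\|\mathbf u\|}.
$$

The integral is finite because $\mathbb C^M$ has real dimension at least two.

### C. Polar coordinates and Gibbs' inequality

Write $\mathbf x_k=s_k\mathbf v_k$ with $s_k=\|\mathbf x_k\|$ and $\|\mathbf v_k\|=1$, taking a fixed unit vector if $s_k=0$. Let $z_k=\mathbf v_k^{\mathsf H}\mathbf w_k\sim\mathcal{CN}(0,1)$. Define $r_k\ge0$ and the *phase error* $\phi_k\in(-\pi,\pi]$ by

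$$
s_k+z_k=r_ke^{j\phi_k}.
$$

Then

$$
\mathbf v_k^{\mathsf H}\mathbf y_k=r_ke^{j\psi_k},\qquad \psi_k=\theta_k+\phi_k. \tag{4}
$$

Let $\mathbf y_k^\perp$ be the component of $\mathbf y_k$ orthogonal to $\mathbf v_k$, so that $\mathbb E\|\mathbf y_k^\perp\|^2=M-1$. Note that $r_k$, $\psi_k$, and $\mathbf y_k^\perp$ are functions of $(\mathbf x_k,\mathbf y_k)$.

Nonnegativity of relative entropy gives Gibbs' inequality: for a random vector $\xi$ with a density and an integrable function $q>0$,

$$
h(\xi)\le-\mathbb E[\log q(\xi)]+\log\int q. \tag{5}
$$

The outputs and phase errors have bounded joint densities and finite second moments, with or without conditioning on the input. Their entropies are therefore finite.

## III. The Unitary Case

When $\mathbf H$ is unitary, $\mathcal K$ is the unit ball. We keep the symbols $\mathcal K$ and $V$ until the last step, so that the argument can be reused in Section IV.

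### A. Capacity Upper Bound

Let $d(\cdot,\cdot)$ denote Euclidean distance to a set, and let $a^+=\max\{a,0\}$. For $t>0$, define on $\mathbb C^M\times(-\pi,\pi]$

$$
q_t(\mathbf y,\phi)=\exp\Big(-\big[(\|\mathbf y\|-2t)^+\phi\big]^2-\frac{d(\mathbf y,\sqrt\rho\,\mathcal K)}{t}\Big).
$$

With $\mathbf w\sim\mathcal{CN}(\mathbf 0,\mathbf I_M)$ and $z$ its first entry, let

$$
\kappa_t=\mathbb E\Big[\big(|\operatorname{Im}z|+2\pi(\|\mathbf w\|-t)^+\big)^2+\frac{\|\mathbf w\|}{t}\Big]. \tag{6}
$$

**Theorem 1.** *For all $\rho>0$ and $t>0$,*

$$
C(\rho)\le\log\int q_t+\kappa_t-M\log(\pi e)-h(\Delta). \tag{7}
$$

*Proof.* Revealing $\phi^n$ to the receiver gives

$$
I(\mathbf x^n;\mathbf y^n)\le I(\mathbf x^n;\mathbf y^n,\phi^n)\le\sum_{k=1}^n h(\mathbf y_k,\phi_k)-h(\mathbf y^n,\phi^n\mid\mathbf x^n). \tag{8}
$$

The last term satisfies

$$
h(\mathbf y^n,\phi^n\mid\mathbf x^n)=h(\mathbf y^n,\theta^n\mid\mathbf x^n)=h(\theta^n)+nM\log(\pi e). \tag{9}
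$$

Here, the first equality holds because, for fixed $(\mathbf x_k,\mathbf y_k)$, the map $\theta_k\mapsto\phi_k=\psi_k-\theta_k$ is a reflection of the circle. The second holds because $\mathbf y^n$ is white Gaussian given $(\mathbf x^n,\theta^n)$.

By (2), (5), (8), and (9), it remains to show that

$$
-\mathbb E[\log q_t(\mathbf y_k,\phi_k)]\le\kappa_t. \tag{10}
$$

We drop the index $k$. The triangle inequality gives

$$
\|\mathbf y\|-2\|\mathbf w\|\le s-\|\mathbf w\|\le s+\operatorname{Re}z=r\cos\phi .
$$

Multiply by $|\phi|$, and use $|\phi|\cos\phi\le|\sin\phi|$ on $[-\pi,\pi]$ together with $r\sin\phi=\operatorname{Im}z$. This yields

$$
\big(\|\mathbf y\|-2\|\mathbf w\|\big)\,|\phi|\le|\operatorname{Im}z|. \tag{11}
$$

Since $|\phi|\le\pi$, it follows that

$$
(\|\mathbf y\|-2t)^+|\phi|\le|\operatorname{Im}z|+2\pi(\|\mathbf w\|-t)^+ .
$$

Moreover, $d(\mathbf y,\sqrt\rho\,\mathcal K)\le\|\mathbf w\|$, because $e^{j\theta}\mathbf x\in\sqrt\rho\,\mathcal K$. By unitary invariance of the noise, $(z,\|\mathbf w\|)$ has the same law as in (6) for every input. Taking expectations proves (10). ∎

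*Remarks.* Inequality (11) holds for every input, including $\mathbf x=\mathbf 0$, which is why no escape-to-infinity argument is needed. Theorem 1 is designed for the limit $\rho\to\infty$. The finite-SNR bound in [1, Sec. III-A] is a separate statement, which we neither use nor reprove.

### B. Capacity Lower Bound

Let $\mathbf x_k=\sqrt\rho\,\mathbf u_k$, where the $\mathbf u_k$ are i.i.d. with density $1/(V\|\mathbf u\|)$ on $\mathcal K$. Note that $\log\|\mathbf u_1\|$ is integrable.

**Theorem 2.** *With this input, for all $\rho>0$,*

$$
\begin{aligned}
C(\rho)\ge{}& m\log\frac\rho\pi+\log V-(M-1)-\mathbb E\big[(r_1-s_1)^2\big]\\
&-\frac12\mathbb E\big[\log(1+s_1^{-2})\big]+\mathbb E\big[\log f_\Delta(\Delta_1+\phi_2-\phi_1)\big].
\end{aligned} \tag{12}
$$

*Proof.* Conditioning reduces entropy, and rotations and translations preserve it. Hence

$$
\frac1n h(\mathbf y^n)\ge\frac1n h(\mathbf y^n\mid\theta^n,\mathbf w^n)=h(\mathbf x_1)=m\log\rho+\log V+\mathbb E[\log s_1]. \tag{13}
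$$

To bound $h(\mathbf y^n\mid\mathbf x^n)$, we apply (5) for each fixed $\mathbf x^n$ with

$$
q(\mathbf y^n)=\frac1{2\pi}\prod_{k=2}^n f_\Delta(\psi_k-\psi_{k-1})\prod_{k=1}^n\frac{\exp\big(-(r_k-s_k)^2-\|\mathbf y_k^\perp\|^2\big)}{\pi^{m}\,r_k}.
$$

Since $d\mathbf y_k=r_k\,dr_k\,d\psi_k\,d\mathbf y_k^\perp$, we have $\int q\le1$. By (4), $\psi_k-\psi_{k-1}=\Delta_{k-1}+\phi_k-\phi_{k-1}$. Stationarity now gives

$$
\begin{aligned}
\limsup_{n\to\infty}\frac1n h(\mathbf y^n\mid\mathbf x^n)\le{}& m\log\pi+(M-1)+\mathbb E\big[(r_1-s_1)^2\big]+\mathbb E[\log r_1]\\
&-\mathbb E\big[\log f_\Delta(\Delta_1+\phi_2-\phi_1)\big].
\end{aligned} \tag{14}
$$

Because $\mathbb E[r_1^2\mid s_1]=s_1^2+1$, Jensen's inequality yields $\mathbb E[\log(r_1/s_1)]\le\frac12\mathbb E[\log(1+s_1^{-2})]$. Subtracting (14) from (13) proves (12). ∎

### C. Asymptotic Behavior

**Theorem 3.** *As $\rho\to\infty$,*

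$$
C(\rho)=A(\rho)+o(1),\qquad A(\rho)=m\log\frac{\rho}{\pi e}+\log V-h(\Delta). \tag{15}
$$

*For unitary $\mathbf H$, this is the expansion (1).*

*Proof.* We pass to the limit in (12) and (7) by dominated convergence.

*1) Lower bound.* The variables $\mathbf u_k$, $z_k$, and $\Delta_k$ do not depend on $\rho$, while $s_k=\sqrt\rho\,\|\mathbf u_k\|\to\infty$ almost surely. Thus $\phi_k\to0$ and $r_1-s_1\to\operatorname{Re}z_1$.

For $\rho\ge1$, the three integrands in (12) are dominated by $|z_1|^2$, by $\log(1+\|\mathbf u_1\|^{-2})$, and by a constant, respectively. Their expectations therefore tend to $1/2$, $0$, and $-h(\Delta)$. Since $(M-1)+1/2=m$, we obtain $C(\rho)\ge A(\rho)+o(1)$.

*2) Upper bound.* Fix $t>0$ and let

$$
G(a)=a\int_{-\pi}^{\pi}e^{-[(a-2t)^+\phi]^2}\,d\phi,\qquad a\ge0.
$$

The integral is at most $2\pi$, and it is at most $\sqrt\pi/(a-2t)$ when $a>2t$. Hence $G\le\sqrt\pi+4\pi t$. Furthermore, $G(a)\to\sqrt\pi$ as $a\to\infty$. Substituting $\mathbf y=\sqrt\rho\,\mathbf u$, we find

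$$
\rho^{-m}\int q_t=\int_{\mathbb C^M}G\big(\sqrt\rho\,\|\mathbf u\|\big)\,e^{-\sqrt\rho\,d(\mathbf u,\mathcal K)/t}\,\frac{d\mathbf u}{\|\mathbf u\|}\;\longrightarrow\;\sqrt\pi\,V .
$$

Here, we used that for $\rho\ge1$ the integrand is dominated by the integrable function $(\sqrt\pi+4\pi t)\,e^{-d(\mathbf u,\mathcal K)/t}/\|\mathbf u\|$. Theorem 1 then gives

$$
\limsup_{\rho\to\infty}\,\big[C(\rho)-A(\rho)\big]\le\kappa_t-\frac12 .
$$

By (6), $\kappa_t\to\mathbb E[(\operatorname{Im}z)^2]=1/2$ as $t\to\infty$. This proves (15).

Finally, for the unit ball,

$$
V=\frac{2\pi^M}{\Gamma(M)}\int_0^1a^{2M-2}\,da=\frac{\pi^M}{m\,\Gamma(M)},
$$

and (15) becomes (1). ∎

## IV. The Non-unitary Case

Let $C_{\rm unitary}$ denote the capacity for unitary $\mathbf H$, and let $\lambda_{\min}$ and $\lambda_{\max}$ be the extreme eigenvalues of $\mathbf H^{\mathsf H}\mathbf H$. The ellipsoid $\mathcal K$ lies between the balls of radii $\sqrt{\lambda_{\min}}$ and $\sqrt{\lambda_{\max}}$. As shown in [1, Sec. IV], this gives

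$$
C_{\rm unitary}(\lambda_{\min}\rho)\le C(\rho)\le C_{\rm unitary}(\lambda_{\max}\rho).
$$

At high SNR, these bounds are $m\log(\lambda_{\max}/\lambda_{\min})$ apart. The next theorem closes the gap.

**Theorem 4.** *Let $\mathbf H$ be invertible, and let $\mathbf v$ be uniform on the unit sphere of $\mathbb C^M$. As $\rho\to\infty$,*

$$
C(\rho)=C_{\rm unitary}(\rho)+\log\det(\mathbf H^{\mathsf H}\mathbf H)+\log\mathbb E\Big[\frac1{\|\mathbf H\mathbf v\|}\Big]+o(1).
$$

*Proof.* The proof of (15) used only that $\mathcal K$ is compact, has positive volume, and is invariant under multiplication by $e^{j\theta}$. It therefore applies to the ellipsoid in (3), for which

$$
V=\det(\mathbf H^{\mathsf H}\mathbf H)\int_{\|\mathbf u\|\le1}\frac{d\mathbf u}{\|\mathbf H\mathbf u\|}=\det(\mathbf H^{\mathsf H}\mathbf H)\,\frac{\pi^M}{m\,\Gamma(M)}\,\mathbb E\Big[\frac1{\|\mathbf H\mathbf v\|}\Big].
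$$

Comparing with the value of $V$ for the unit ball completes the proof. ∎

For $M=2$, the variable $\|\mathbf H\mathbf v\|^2$ is uniform on $[\lambda_{\min},\lambda_{\max}]$. The offset from the unitary case is then

$$
\log\frac{2\lambda_{\min}\lambda_{\max}}{\sqrt{\lambda_{\min}}+\sqrt{\lambda_{\max}}}.
$$

## V. Conclusions

The expansion (1) follows from two applications of Gibbs' inequality, one to the output together with its phase error and one to the output given the input. At high SNR, the channel matrix and the power constraint enter only through the weighted volume $V$. In particular, (15) also holds under per-antenna peak constraints, with $\mathcal K$ the image of a polydisc under $\mathbf H$.
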